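\documentclass[USenglish]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage,booktabs,hyperref}

\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\tp}{top}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of a Tight Integrality Gap for\\
Edge-Disjoint Paths in Tree-Like Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum edge-disjoint paths problem ({\sc MaxEDP}) asks to connect as many of $k$ terminal pairs as possible by paths that share no edge.
Fleszar, Mnich and Spoerhase (2016) proved that its flow relaxation can be rounded with a loss of $\mathcal O(\sqrt r\log^{1.5}kr)$ if deleting $r$ nodes turns the graph into a forest.
Their proof passes through a routing with low congestion, graph contractions, and a single-node routing theorem of Chekuri, Khanna and Shepherd.

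We give short proofs of both of their approximation theorems, each in a stronger form.
\begin{itemize}
\item Two deterministic greedy procedures round the relaxation with a loss of at most $4\sqrt r+4$, which is optimal up to a constant factor.
The proof needs only Menger's theorem, submodularity of cuts and the Cauchy--Schwarz inequality. It includes a proof of the single-node theorem.
\item Randomized rounding with one deletion step routes $\Omega(\opt)$ pairs with congestion $\mathcal O(\log r/\log\log r)$, independently of $k$.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}
An instance of {\sc MaxEDP} consists of an undirected graph $G$ on $n$ nodes and terminal pairs $\mathcal M=\{(s_1,t_1),\dots,(s_k,t_k)\}$.
A \emph{routing} selects some of the pairs and one connecting path for each of them.
Its \emph{congestion} is the largest number of its paths that use the same edge, and it is \emph{feasible} if its paths are edge-disjoint.
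We seek a feasible routing of maximum size, and denote this size by $\opt$.

The usual upper bound on $\opt$ comes from the multi-commodity flow relaxation.
Its integrality gap is $\Omega(\sqrt n)$ by a grid example of Garg, Vazirani and Yannakakis~\cite{GVY}, and $\mathcal O(\sqrt n)$ by a rounding algorithm of Chekuri, Khanna and Shepherd~\cite{CKS}.
If congestion $\mathcal O(\log n/\log\log n)$ is acceptable, the randomized rounding of Raghavan and Thompson~\cite{RT} loses only a constant factor.

Fleszar, Mnich and Spoerhase~\cite{FMS} refined these upper bounds using the \emph{feedback vertex set number} $r$, the least number of nodes whose removal leaves a forest.
They first obtained a constant-factor approximation with congestion $\mathcal O(\log kr/\log\log kr)$ \cite[Theorem~1]{FMS}.
From it they derived their main theorem: any fractional solution can be rounded in polynomial time to a feasible routing, with a loss of $\mathcal O(\sqrt r\log^{1.5}kr)$ \cite[Theorem~2]{FMS}.
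The journal version~\cite{FMSj} lowers the loss to $\mathcal O(\sqrt r\log kr)$.

\subsection{Motivation and Contribution}
The obstacle to bounds in terms of $r$ is that a path may be arbitrarily long inside the forest.
We show that only two edges of each stretch in the forest need attention, namely those at its highest node.
This observation shortens the proofs of both theorems and removes their dependence on $k$.
In asymptotic bounds, $r$ stands for $\max\{r,16\}$.

\begin{theorem}
\label{thm:congestion}
There is a randomized polynomial-time algorithm for {\sc MaxEDP} whose output has congestion $\mathcal O(\log r/\log\log r)$ and, with probability at least $1/32$, routes at least $\opt/4$ pairs.
\end{theorem}

Our main result is the following. Its proof does not use Theorem~\ref{thm:congestion}.

\begin{theorem}
\label{thm:main}
There is a deterministic polynomial-time algorithm that turns any solution of value $|f|$ to the multi-commodity flow relaxation of {\sc MaxEDP} into a feasible routing of at least $|f|/(4\sqrt r+4)$ pairs.
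In particular, the integrality gap is at most $4\sqrt r+4$.
\end{theorem}

The grid example of~\cite{GVY} has $\mathcal O(k^2)$ nodes, fractional value at least $k/2$, and $\opt=1$.
Since $r\le n$, the order $\sqrt r$ is therefore best possible.
Theorem~\ref{thm:main} also contains the $\mathcal O(\sqrt n)$ bound of~\cite{CKS} for undirected graphs.

The proof in~\cite{FMS} reroutes the flow so that it concentrates on a few ``hot spots'', and rounds it to a routing with low congestion by a refined Chernoff analysis.
It then distinguishes two cases.
If most paths visit few feedback nodes, it contracts the graph until the routing is ``irreducible'' and bounds the average path length by an induction over minors.
Otherwise, it applies the single-node theorem of~\cite{CKS} as a black box.

We work directly with the given flow.
A double count shows that a greedy choice of flow paths succeeds unless the feedback nodes carry much flow (Lemma~\ref{lem:greedy}).
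An inequality between three cuts shows that a greedy choice of pairs recovers a quarter of the flow through any one node (Lemma~\ref{lem:node}).
Substituting the second estimate into the first gives Theorem~\ref{thm:main}.
This argument uses no rerouting, randomness, contraction or case distinction, and the algorithm never computes a feedback vertex set.
Table~\ref{tab:results} compares the bounds.

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\toprule
 & earlier & here\\
\midrule
loss without congestion & $\mathcal O(\sqrt r\log kr)$ \cite{FMSj} & $4\sqrt r+4$ (Thm.~\ref{thm:main})\\
congestion for constant loss & $\mathcal O(\log kr/\log\log kr)$ \cite{FMS} & $\mathcal O(\log r/\log\log r)$ (Thm.~\ref{thm:congestion})\\
loss if all flow visits one node & $12$ \cite{CKS,CNS} & $4$ (Lemma~\ref{lem:node})\\
\bottomrule
\end{tabular}
\caption{Guarantees for rounding the flow relaxation.}
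\label{tab:results}
\end{table}

\medskip
\noindent
\textbf{Related Work.}
The plan of balancing a greedy routing against a routing through one node is due to Chekuri, Khanna and Shepherd~\cite{CKS}, and Fleszar et al.~\cite{FMS} adapted it to feedback nodes.
The flow bound in Lemma~\ref{lem:node} is, up to its constant, the result of \cite[Sect.~3.1]{CKS}; the constant $12$ is recorded by Chekuri, Naves and Shepherd~\cite{CNS}.
What we add to it is a short proof by standard uncrossing.
Nguyen~\cite{Nguyen} also studied disjoint paths through a given node, using flows and matchings.

The counting in Lemma~\ref{lem:greedy} is a weighted edge version of Alon's argument for $d$-intervals and for subgraphs of a tree with $d$ components~\cite{Alon98,Alon02}.
That argument charges each intersection to an extreme point of a component and applies Tur\'an's theorem, of which we use the usual greedy proof.
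Bar-Yehuda et al.~\cite{BHNSS} use the same kind of count to round an LP for split intervals.
The deletion step behind Theorem~\ref{thm:congestion} is the method of alterations, as used for packing problems by Bansal et al.~\cite{BKNS}.
We are not aware of an earlier use of this count for {\sc MaxEDP} with a feedback vertex set, or of an earlier $\mathcal O(\sqrt r)$ bound.

For graphs of treewidth $w$, Ene et al.~\cite{EMPR} bound the gap by $\mathcal O(w^3)$, which gives $\mathcal O(r^3)$ in our setting.
The paper~\cite{FMS} also contains hardness results and an exact algorithm for node-disjoint paths.
These are independent of its approximation theorems, and we do not treat them.

\section{Preliminaries}
\label{sec:prelim}
All paths are simple.
For $U\subseteq V(G)$, let $\delta(U)$ be the set of edges with exactly one end in $U$, and let $d(U)=|\delta(U)|$.
The function $d$ is submodular: $d(A)+d(B)\ge d(A\cap B)+d(A\cup B)$.
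We use Menger's theorem in the following form.
For a node $v$ and a set $S\subseteq V(G)\setminus\{v\}$, the maximum number of edge-disjoint paths from $S$ to $v$ equals the minimum of $d(U)$ over all $U$ with $S\subseteq U\subseteq V(G)\setminus\{v\}$.
One maximum flow computation finds such paths.

As in~\cite{FMS}, we move each of the $2k$ terminals to a new leaf of its own, attached at its old position.
This affects neither $r$ nor the integral or fractional solutions.
Afterwards, edge-disjoint paths cannot share a terminal.

\medskip
\noindent
\textbf{Multi-commodity flow relaxation.}
Let $\mathcal P_i$ be the set of $s_i$--$t_i$ paths and let $\mathcal P=\bigcup_i\mathcal P_i$.
The relaxation maximizes $|f|=\sum_{P\in\mathcal P}f(P)$ over all $f\colon\mathcal P\to\mathbb R_{\ge0}$ with
\[
\sum_{P\in\mathcal P_i}f(P)\le1\quad(i=1,\dots,k),
\qquad\qquad
\sum_{P\ni e}f(P)\le1\quad(e\in E(G)).
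\]
It is solvable in polynomial time.
A solution is given by the list of its \emph{flow paths}, those with $f(P)>0$, and their values.
We write $f_v=\sum_{P\ni v}f(P)$ for the flow through a node $v$.

\medskip
\noindent
\textbf{Top edges.}
Let $R$ be a feedback vertex set, that is, let $G-R$ be a forest.
Leaves lie on no cycle, so we may assume that $R$ contains no terminal.
Split each node of $R$ into leaves, one for each incident edge.
The result is a forest $F$ with the same edge set as $G$.
Root each of its trees arbitrarily.

A path $P\in\mathcal P$ breaks at its nodes in $R$ into $|V(P)\cap R|+1$ paths of $F$, which we call its \emph{pieces}.
Each piece has a unique node closest to the root.
The one or two edges of the piece at this node are \emph{top edges} of $P$.
Thus the set $\tp(P)$ of top edges satisfies
\begin{equation}
\label{eq:top}
|\tp(P)|\le 2\,|V(P)\cap R|+2 .
\end{equation}

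\begin{lemma}
\label{lem:top}
If paths $P_1,\dots,P_j\in\mathcal P$ have a common edge, then they have a common edge that is a top edge of one of them.
\end{lemma}
\begin{proof}
Take a common edge $e$ of minimum depth in $F$.
A path that contains $e$, but not as a top edge, also contains the edge of $F$ directly above $e$.
By the choice of $e$, this cannot hold for all $j$ paths.
\end{proof}

\section{Bi-Criteria Approximation for MaxEDP without Rerouting}
\label{sec:congestion}
This section proves Theorem~\ref{thm:congestion}. It is not needed for Sect.~\ref{sec:main}.

\subsection{Algorithm}
Compute a feedback vertex set $R$ with $|R|\le 2r$, which is possible in polynomial time~\cite{BBF}, and define top edges with respect to it.
Let $c$ be the least integer with $c!\ge4|R|+4$, so that $c=\mathcal O(\log r/\log\log r)$.
Compute an optimal fractional solution $f$.
We may assume $|f|\ge\opt\ge1$.

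Independently for each $i$, sample at most one path from $\mathcal P_i$, taking $P$ with probability $f(P)$.
Mark every sampled path that has a top edge lying on at least $c$ other sampled paths.
Output the sampled paths that are not marked.

\subsection{Analysis}
If $c+1$ sampled paths share an edge, then one of them is marked, by Lemma~\ref{lem:top}.
Hence the output has congestion at most $c$.

Condition on $P\in\mathcal P_i$ being sampled, and let $e\in\tp(P)$.
The pairs $j\ne i$ use $e$ independently, with probabilities $p_j$ whose sum is at most $1$.
The probability that at least $c$ of them do so is at most
\[
\sum_{|J|=c}\ \prod_{j\in J}p_j\ \le\ \frac{1}{c!}\Bigl(\sum_j p_j\Bigr)^{c}\ \le\ \frac1{c!}.
\]
By~\eqref{eq:top}, $P$ is thus marked with probability at most $(2|R|+2)/c!\le1/2$.
So the size $Y$ of the output satisfies $\mathbf E[Y]\ge|f|/2$.

The number of sampled paths is a sum of independent indicators with total mean $|f|$, and it is at least $Y$.
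Hence $\mathbf E[Y^2]\le|f|^2+|f|\le2|f|^2$.
The Paley--Zygmund inequality now gives
\[
\mathbf{Pr}\bigl[Y\ge|f|/4\bigr]\ \ge\ \mathbf{Pr}\bigl[Y\ge\mathbf E[Y]/2\bigr]\ \ge\ \frac{\mathbf E[Y]^2}{4\,\mathbf E[Y^2]}\ \ge\ \frac1{32},
\]
which proves Theorem~\ref{thm:congestion}. \qed

\section{Tight Rounding Bound for MaxEDP}
\label{sec:main}
Fix a fractional solution $f\neq0$ and a minimum feedback vertex set $R$.
The set $R$ and its top edges appear only in the analysis.

\subsection{Greedy Routing along Flow Paths}
Write $P\sim Q$ if the paths $P$ and $Q$ share an edge; in particular, $P\sim P$.
Let $b(P)=\sum_{Q\sim P}f(Q)$ be the flow that $P$ blocks.

\begin{lemma}
\label{lem:greedy}
In polynomial time, one can find a feasible routing whose size $a$ satisfies
\[
|f|^2\le 4a\Bigl(|f|+\sum_{v\in R}f_v\Bigr).
\]
\end{lemma}
\begin{proof}
Scan the flow paths in non-decreasing order of $b$, and select each one that shares no edge with those selected before.
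Let $P_1,\dots,P_a$ be the selected paths.

Assign every flow path $Q$ to the first selected path $P_j$ with $P_j\sim Q$.
This path is scanned no later than $Q$, so $b(P_j)\le b(Q)$.
The total flow $w_j$ assigned to $P_j$ is at most $b(P_j)$.
Thus $b(Q)\ge w_j$ for every $Q$ assigned to $P_j$, and the Cauchy--Schwarz inequality yields
\[
\sum_Q f(Q)\,b(Q)\ \ge\ \sum_{j=1}^a w_j^2\ \ge\ \frac{|f|^2}{a}.
\]
The left-hand side is the sum of $f(P)f(Q)$ over all ordered pairs with $P\sim Q$.
By Lemma~\ref{lem:top}, in each such pair one path contains a top edge of the other.
The edge capacities and~\eqref{eq:top} therefore bound the sum by
\[
2\sum_P f(P)\sum_{e\in\tp(P)}\ \sum_{Q\ni e}f(Q)
\ \le\ 2\sum_P f(P)\bigl(2\,|V(P)\cap R|+2\bigr)
\ =\ 4\Bigl(|f|+\sum_{v\in R}f_v\Bigr). \qedhere
\]
\end{proof}

\subsection{Greedy Routing through a Single Node}

\begin{lemma}
\label{lem:node}
For any non-terminal node $v$, one can find in polynomial time a feasible routing whose size $m$ satisfies $f_v\le4m$.
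\end{lemma}
\begin{proof}
Call a set $S$ of terminals \emph{linked} if there are $|S|$ edge-disjoint paths from $S$ to $v$.
As terminals are leaves, one of these paths starts at each member of $S$.
Subsets of linked sets are thus linked.
Start with $T=\emptyset$ and, for $i=1,\dots,k$, add both $s_i$ and $t_i$ to $T$ if the result is linked.
Suppose that $m$ pairs are added, and let $\mathcal Q$ be a set of $2m$ edge-disjoint paths from the final set $T$ to $v$.
Joining the two paths of each pair and removing cycles gives a feasible routing of size $m$.
It remains to find at most $4m$ edges that meet every path of $\mathcal P$ through $v$, since each edge carries at most one unit of flow.

Consider the sets $U$ with $T\subseteq U\subseteq V(G)\setminus\{v\}$.
Each path of $\mathcal Q$ uses an odd number of edges of $\delta(U)$, so $d(U)\ge2m$.
Call $U$ \emph{narrow} if $d(U)\le2m+1$.
In this case each $Q\in\mathcal Q$ uses exactly one edge of $\delta(U)$, its \emph{exit} from $U$, and at most one edge of $\delta(U)$ is not an exit.
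Let $X$ be the set of all exits from inclusion-wise maximal narrow sets.

\emph{Every path of $\mathcal P$ through $v$ meets $X$.}
Each pair $\{s_i,t_i\}$ lies in a narrow set.
Indeed, if the pair was added, we can take $T$ itself.
Otherwise $T\cup\{s_i,t_i\}$ is not linked, and Menger's theorem provides the set.
So the pair lies in a maximal narrow set $U$.
An $s_i$--$t_i$ path through $v$ leaves $U$ and returns, and hence uses two distinct edges of $\delta(U)$.
At least one of them is an exit.

\emph{Each $Q\in\mathcal Q$ contains at most two edges of $X$.}
Suppose that $Q$ has three distinct exits from maximal narrow sets $A$, $B$ and $C$, in this order on the way to $v$.
Then $A\cap V(Q)\subsetneq B\cap V(Q)\subsetneq C\cap V(Q)$.
Consequently, $A\cup(B\cap C)\supsetneq A$ and $B\cup C\supsetneq B$.
By maximality, neither of these two larger sets is narrow, although both contain $T$ and avoid $v$.
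Applying submodularity twice, we obtain the contradiction
\begin{align*}
6m+3\ &\ge\ d(A)+d(B)+d(C)\ \ge\ d(A)+d(B\cap C)+d(B\cup C)\\
&\ge\ d(A\cap B\cap C)+d\bigl(A\cup(B\cap C)\bigr)+d(B\cup C)\ \ge\ 2m+(2m+2)+(2m+2).
\end{align*}
Hence $|X|\le2|\mathcal Q|=4m$.
\end{proof}

\subsection{Approximation Algorithm}
Compute the routing of Lemma~\ref{lem:greedy} and, for every non-terminal node $v$, the routing of Lemma~\ref{lem:node}.
Output the largest of them, and let $z$ be its size.
Then $a\le z$, and $f_v\le4z$ for each of the $r$ nodes $v\in R$.
By Lemma~\ref{lem:greedy},
\[
|f|^2\le4z\,(|f|+4rz),
\qquad\text{that is,}\qquad
(|f|-2z)^2\le(16r+4)\,z^2 .
\]
Therefore $|f|\le\bigl(2+\sqrt{16r+4}\bigr)z\le(4\sqrt r+4)\,z$, which proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{Alon98}
N.~Alon.
Piercing $d$-intervals.
\emph{Discrete Comput. Geom.}, 19:333--334, 1998.

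\bibitem{Alon02}
N.~Alon.
Covering a hypergraph of subgraphs.
\emph{Discrete Math.}, 257(2--3):249--254, 2002.

\bibitem{BBF}
V.~Bafna, P.~Berman, and T.~Fujito.
A 2-approximation algorithm for the undirected feedback vertex set problem.
\emph{SIAM J. Discrete Math.}, 12(3):289--297, 1999.

\bibitem{BKNS}
N.~Bansal, N.~Korula, V.~Nagarajan, and A.~Srinivasan.
Solving packing integer programs via randomized rounding with alterations.
\emph{Theory Comput.}, 8:533--565, 2012.

\bibitem{BHNSS}
R.~Bar-Yehuda, M.~M. Halld\'orsson, J.~Naor, H.~Shachnai, and I.~Shapira.
Scheduling split intervals.
\emph{SIAM J. Comput.}, 36(1):1--15, 2006.

\bibitem{CKS}
C.~Chekuri, S.~Khanna, and F.~B. Shepherd.
An $O(\sqrt n)$ approximation and integrality gap for disjoint paths and unsplittable flow.
\emph{Theory Comput.}, 2:137--146, 2006.

\bibitem{CNS}
C.~Chekuri, G.~Naves, and F.~B. Shepherd.
Maximum edge-disjoint paths in $k$-sums of graphs.
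arXiv:1303.4897, 2013.

\bibitem{EMPR}
A.~Ene, M.~Mnich, M.~Pilipczuk, and A.~Risteski.
On routing disjoint paths in bounded treewidth graphs.
arXiv:1512.01829, 2015.

\bibitem{FMS}
K.~Fleszar, M.~Mnich, and J.~Spoerhase.
New algorithms for maximum disjoint paths based on tree-likeness.
arXiv:1603.01740, 2016. Also in \emph{Proc. ESA 2016}, LIPIcs 57, 42:1--42:17.

\bibitem{FMSj}
K.~Fleszar, M.~Mnich, and J.~Spoerhase.
New algorithms for maximum disjoint paths based on tree-likeness.
\emph{Math. Program.}, 171:433--461, 2018.

\bibitem{GVY}
N.~Garg, V.~V. Vazirani, and M.~Yannakakis.
Primal-dual approximation algorithms for integral flow and multicut in trees.
\emph{Algorithmica}, 18(1):3--20, 1997.

\bibitem{Nguyen}
T.~Nguyen.
On the disjoint paths problem.
\emph{Oper. Res. Lett.}, 35(1):10--16, 2007.

\bibitem{RT}
P.~Raghavan and C.~D. Thompson.
Randomized rounding: a technique for provably good algorithms and algorithmic proofs.
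\emph{Combinatorica}, 7(4):365--374, 1987.

\end{thebibliography}
\end{document}
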